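\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vc}{\vec{c}}
\newcommand{\LF}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Knull}{\mathrm{K}_0}
\newcommand{\can}{\mathrm{can}}
\newcommand{\udim}{\operatorname{\underline{dim}}}

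\begin{document}

\title[Concealed-canonical algebras]{A numerical classification of concealed-canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tame concealed algebras can be read off from their quadratic forms. We prove a corresponding statement for concealed-canonical algebras of every weight type, the wild ones included. We characterize their Cartan matrices by numerical conditions, and show that each such matrix prescribes a quiver on which generic relations define a concealed-canonical algebra. The main step is a lifting theorem: every semi-orthonormal basis of the Grothendieck group of a weighted projective line comes, up to signs, from a complete exceptional sequence. In particular, all these bases form a single orbit under mutations and sign changes. The same holds for all star quivers. The proof is a descent for polygons inscribed in a quadric.
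\end{abstract}

\maketitle

\section{Introduction}

In 1983 Happel and Vossieck \cite{HV} listed the tame concealed algebras. Ringel's canonical algebras \cite{Ri} and the weighted projective lines of Geigle and Lenzing \cite{GL} soon placed this list in a larger frame. Its members are the endomorphism rings of tilting bundles on the lines of positive Euler characteristic. Admitting all weighted projective lines, one obtains the \emph{concealed-canonical algebras}. By Lenzing and de la Pe\~na \cite{LP} these are the algebras with a sincere separating family of stable tubes.

Much less is known about what these algebras look like in the wild case. Barot, Kussin and Lenzing \cite{BKL} singled out the canonical algebras among them by extremal properties, and their examples show how intricate the other ones become. Lenzing and Meltzer \cite{LM} proved that, for at most three weights, an algebra already known to be concealed-canonical is determined by its Cartan matrix. In this paper we decide which matrices occur, and we recover the algebras from the matrices. The answer is a criterion and not a finite list, since a single wild weight type already carries infinitely many Cartan matrices.

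The difficulty is to get from numbers to sheaves. A unitriangular Cartan matrix only provides a semi-orthonormal, or \emph{exceptional}, basis of a lattice. Whether all such bases arise from a single one by mutations is the lattice version of a problem of Bondal and Polishchuk \cite{BP}; see also \cite{Go}. For the projective plane it amounts to solving the Markov equation. The following earlier results are closest to ours.
\begin{itemize}
\item[$\circ$] Mutations act transitively on complete exceptional sequences of \emph{objects}, by Crawley-Boevey \cite{CB} for quivers and by Meltzer \cite{Me} for weighted projective lines.
\item[$\circ$] For weighted projective lines, bases consisting of \emph{real roots} are covered by the work on Hurwitz transitivity of Kluitmann \cite{Kl} and of Baumeister, Wegener and Yahiatene \cite{BWY1,BWY2}; see \cite{BBNS} for arbitrary base fields.
\item[$\circ$] For surfaces, Perling \cite{Pe} and Kuznetsov \cite{Ku} gave a normal form for \emph{arbitrary} exceptional bases. Krah \cite{Kr} proved transitivity for rational surfaces up to isometries, and without isometries if the lattice has rank at most $12$.
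\end{itemize}
We prove transitivity on arbitrary exceptional bases, without isometries, for all weight types. Where every vector of norm one is a real root, as in the domestic and tubular cases, this is essentially contained in the second group of results. In the wild case such a vector need not be the class of any indecomposable object (Example~\ref{ex:nonroot}), and it is part of the theorem that these vectors never occur in an exceptional basis.

Our descent removes the peaks of a path. This strategy goes back to the Bruhat graph argument of \cite{BDSW}, but we use no Weyl group and no length function. The heights of our path are the partial sums in a formula of H\"ubner \cite{Hu}, the same formula that drives the proofs in \cite{BKL}.

Section~\ref{sect:results} states the results, Section~\ref{sect:setting} collects the facts we use, and Section~\ref{sect:proofs} contains the proofs. Section~\ref{sect:examples} illustrates the classification and shows why its hypotheses are needed. For background we refer to \cite{GL,Ri}, and for the lattices attached to canonical algebras to \cite{Le}.

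\section{Numerical properties of concealed-canonical algebras}\label{sect:results}

The base field $k$ is algebraically closed, of any characteristic. A \emph{lattice} $V$ is a free abelian group of finite rank $n$ with an integral bilinear form $\LF{-}{-}$, usually not symmetric. We write $q(x)=\LF{x}{x}$ and call $x$ a \emph{root} if $q(x)=1$. A basis $e_1,\dots,e_n$ is \emph{exceptional} if it consists of roots and $\LF{e_j}{e_i}=0$ for $j>i$. A \emph{mutation} replaces two consecutive members $(e,f)$ by
\[
(f-\LF{e}{f}e,\;e)\qquad\text{or}\qquad (f,\;e-\LF{e}{f}f).
\]
Exceptional bases related by mutations and sign changes are called \emph{equivalent}.

All our lattices have an exceptional basis, so they are unimodular. The \emph{Coxeter transformation} $\tau$ is the isometry defined by $\LF{x}{y}=-\LF{y}{\tau x}$. Its fixed vectors form the \emph{radical} of the symmetrized form $\LF{x}{y}+\LF{y}{x}$.

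\subsection*{Lifting of exceptional bases}
Grothendieck groups always carry the Euler form.

\begin{thm}[Lifting]\label{thm:lifting}
Let $\mathcal H$ be one of the following categories:
\begin{enumerate}[\upshape (i)]
\item the coherent sheaves on a weighted projective line $\XX$ of any weight type;
\item the finite dimensional representations of an acyclic quiver which becomes a disjoint union of Dynkin quivers when one vertex is deleted, for instance a star.
\end{enumerate}
Then each exceptional basis of $\Knull(\mathcal H)$ has the form $\pm[E_1],\dots,\pm[E_n]$ for a complete exceptional sequence $E_1,\dots,E_n$ in $\mathcal H$, unique up to isomorphism. Any two exceptional bases of $\Knull(\mathcal H)$ are equivalent.
\end{thm}

The statement fails for general acyclic quivers, see Example~\ref{ex:quiver}.

\subsection*{Cartan matrices}
For an upper unitriangular integer matrix $C=(c_{ij})$ of size $n$, let $V_C$ be the lattice with basis $z_1,\dots,z_n$ and $\LF{z_i}{z_j}=c_{ij}$. The \emph{dimension vector} of $x\in V_C$ is $\udim x=(\LF{z_i}{x})_i$. The Cartan matrix of an algebra with indecomposable projectives $P_1,\dots,P_n$ is $(\dim\Hom(P_i,P_j))$.

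Let $p_1,\dots,p_t\geq2$, where $t\ge0$, and suppose $n=2+\sum(p_i-1)$. A \emph{numerical tubular family of type} $(p_1,\dots,p_t)$ consists of a primitive vector $\bw$ fixed by $\tau$ and a $\tau$-stable set $\Sigma$ of roots such that
\begin{enumerate}[(a)]
\item $\Sigma$ consists of $t$ orbits, of lengths $p_1,\dots,p_t$, each with sum $\bw$;
\item $\LF{s}{s'}\leq0$ for distinct $s,s'\in\Sigma$.
\end{enumerate}
We call the family \emph{sincere} if all entries of $\udim\bw$ are positive and $\udim s\geq0$ for all $s\in\Sigma$. The next theorem is a numerical counterpart of the characterization in \cite{LP}. Its hypotheses mention neither an algebra nor a module.

\begin{thm}[Cartan matrices]\label{thm:cartan}
Let $\XX$ have weight type $(p_1,\dots,p_t)$. An upper unitriangular integer matrix $C$ is the Cartan matrix of the endomorphism ring of a tilting bundle on $\XX$ if and only if its entries are non-negative and $V_C$ has a sincere numerical tubular family of type $(p_1,\dots,p_t)$.
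\end{thm}

We call such a matrix \emph{admissible of type} $(p_1,\dots,p_t)$. Once $\bw$ is given, the search for $\Sigma$ is finite, because $0\leq\udim s\leq\udim\bw$.

\subsection*{Generic relations}
Write $1-C^{-1}=(b_{ij})$. Let $Q_C$ be the quiver with $\max(b_{ij},0)$ arrows from $i$ to $j$. The choices of $\max(-b_{ij},0)$ linear combinations of paths from $i$ to $j$, for all $i<j$, form an affine space $\mathcal R_C$.

\begin{thm}[Generic relations]\label{thm:generic}
Let $C$ be admissible.
\begin{enumerate}[\upshape (i)]
\item For all $x$ in a dense open subset of $\mathcal R_C$ the algebra $kQ_C/(x)$ is concealed-canonical with Cartan matrix $C$. The subset can be chosen so that every concealed-canonical algebra with Cartan matrix $C$ occurs.
\item Each basic algebra of global dimension at most two with Cartan matrix $C$ belongs to a flat family, over an irreducible variety, whose general member is concealed-canonical.
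\end{enumerate}
\end{thm}

For three weights, genericity can be tested by Hochschild cohomology. We have no equally simple test for four or more weights.

\begin{cor}\label{cor:HH}
Let $A$ be a basic algebra whose Cartan matrix is admissible of type $(p_1,p_2,p_3)$. Then $A$ is concealed-canonical if and only if it has global dimension at most two and $\HH^1(A)=0$.
\end{cor}

\subsection*{Minimal height}
The results above rest on a statement about abstract lattices. In analogy with the point-like elements of \cite{Ku}, call a primitive vector $\bw$ with $\tau\bw=\bw$ a \emph{point class} if $q(x)>0$ for all $x\notin\ZZ\bw$ whose \emph{rank} $\rk x=\LF{x}{\bw}$ is zero. Given an exceptional basis, write $-\bw=\sum a_ie_i$ and define its \emph{heights} by
\[
h_i=a_1\rk e_1+\dots+a_i\rk e_i,\qquad 0\le i\le n.
\]

\begin{thm}[Descent]\label{thm:descent}
Let $V$ be a lattice with a point class $\bw$. The heights of any exceptional basis are non-negative. If at least three of the $a_i$ are non-zero, a single mutation lowers one height and leaves the others unchanged. Each exceptional basis is equivalent to one of the form
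\[
f_1,\dots,f_{n-2},\;e,\;e+\bw\qquad\text{with}\quad \rk f_i=0,\quad \rk e=1.
\]
\end{thm}

Thus, up to equivalence, the unitriangular matrices with a point class are exactly the matrices
\[
\begin{pmatrix} C_0&b&b\\ 0&1&2\\ 0&0&1\end{pmatrix}
\]
with $C_0$ unitriangular, $C_0+C_0^{\mathrm{tr}}$ positive definite, and $b$ any integer column.

\section{The setting}\label{sect:setting}

\subsection{Exceptional sequences}\label{ssect:exc}
Let $\mathcal H$ be as in Theorem~\ref{thm:lifting}. An exceptional sequence $E_1,\dots,E_m$ consists of objects with $\End(E_i)=k$ and $\Ext^1(E_i,E_i)=0$ such that $\Hom(E_j,E_i)=0=\Ext^1(E_j,E_i)$ for $j>i$. It is complete if $m$ is the rank of $\Knull(\mathcal H)$. Mutations of exceptional sequences are formed in $\Der(\mathcal H)$ and then shifted back to $\mathcal H$. Up to sign they induce the mutations of the classes.

We use three known facts \cite{CB,Hu,Me}. An exceptional object of $\mathcal H$ is determined by its class. Any two complete exceptional sequences are related by mutations, and so each of them generates $\Der(\mathcal H)$. The summands of a tilting object can be ordered to form such a sequence.

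For an exceptional pair $(E,F)$ we have
\begin{equation}\label{eq:pure}
\Hom(E,F)=0\quad\text{or}\quad\Ext^1(E,F)=0.
\end{equation}
Indeed, a non-zero map $E\to F$ is a monomorphism or an epimorphism by \cite[Lemma~4.1]{HR}. Accordingly $\Ext^1(E,F)$ is a quotient of $\Ext^1(F,F)$ or of $\Ext^1(E,E)$.

\subsection{Dynkin quivers}\label{ssect:dynkin}
For a disjoint union of Dynkin quivers, every exceptional basis lifts to an exceptional sequence. By Gabriel's theorem each root is, up to sign, the class of an indecomposable representation, and this representation is exceptional. Moreover the category is directed, so \eqref{eq:pure} holds for any two indecomposables. Hence $\LF{[E]}{[F]}=0$ forces both $\Hom(E,F)$ and $\Ext^1(E,F)$ to vanish.

\subsection{Sheaves of finite length}\label{ssect:sheaves}
We recall the following from \cite{GL}. Let $\bw\in\Knull(\XX)$ be the class of an ordinary simple sheaf. Then $\LF{-}{\bw}$ is the usual rank, and $[L(\vc)]=[L]+\bw$ for each line bundle $L$, where $\vc$ is the canonical element of the Picard group.

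The simple sheaves at the $i$th exceptional point form an Auslander-Reiten orbit $S_{ij}=\tau^jS_{i0}$, $j\in\ZZ/p_i$, and their classes have sum $\bw$. These classes form a numerical tubular family. For a line bundle $L$ and each $i$ there is exactly one $j$ with $\Hom(L,S_{ij})\neq0$, and this space has dimension one. Every choice of these $t$ indices occurs for some $L$. We number so that $j=0$ for $L=\Oo$.

The finite length sheaves $S$ with $\Hom(L,S)=0$ form an extension closed abelian subcategory $\mathcal W_L$. It is equivalent to the category of representations of a disjoint union of linear quivers with $p_1-1,\dots,p_t-1$ vertices. Its Grothendieck group is the sublattice of all $x$ with $\rk x=0=\LF{[L]}{x}$.

\section{Proofs and complements}\label{sect:proofs}

\subsection{Polygons in a quadric}\label{ssect:polygon}
We treat sheaves and quivers together. Fix $u\in V$ and put $r(x)=\LF{u}{x}$. Let $N$ be the space of radical vectors in $V_\RR=V\otimes\RR$ on which $r$ vanishes. In this subsection we assume
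\begin{equation}\label{eq:definite}
q(x)>0\qquad\text{for all }x\in V_\RR\setminus N\text{ with }r(x)=0.
\end{equation}
The function $F=q-r$ is invariant under translation by $N$, as are $q$ and $r$.

For an exceptional basis $e_1,\dots,e_n$ write
\[
u=\sum_{j=1}^n a_je_j,\qquad v_i=\sum_{j\leq i}a_je_j,\qquad h_i=r(v_i).
\]
Sign changes affect neither $v_i$ nor $h_i$. A mutation of $(e_i,e_{i+1})$ can change $v_i$, but no other $v_j$. Since $\LF{u-v_i}{v_i}=0$, we have
\begin{equation}\label{eq:quadric}
h_i=r(v_i)=q(v_i).
\end{equation}
Thus $0=v_0,v_1,\dots,v_n=u$ is a polygonal path inscribed in the quadric $F=0$. If $v$ and $v+x$ both lie on this quadric, then
\begin{equation}\label{eq:line}
F(v+\theta x)=q(x)\,\theta(\theta-1)\qquad(\theta\in\RR),
\end{equation}
because both sides vanish at $0$ and $1$ and have the same quadratic term.

\begin{lem}\label{lem:nonneg}
All heights $h_i$ are non-negative.
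\end{lem}
\begin{proof}
Otherwise $h_{i-1}\geq0>h_i$ for some $i$. Choose $\theta\in[0,1)$ such that $y=v_{i-1}+\theta a_ie_i$ satisfies $r(y)=0$. By \eqref{eq:line} we have $q(y)=F(y)=a_i^2\theta(\theta-1)\leq0$, so $y\in N$. Then $h_i=q(v_i)=q(v_i-y)=(1-\theta)^2a_i^2\geq0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:chord}
Let $v$ and $v'$ be points of the quadric with $r(v)\geq0$ and $r(v')\geq0$. If $q(v'-v)\leq0$, then $v'-v\in N$.
\end{lem}
\begin{proof}
Put $x=v'-v$. By \eqref{eq:definite} it suffices to show $r(x)=0$. If not, we may assume $r(x)>0$, by symmetry. Let $\theta=-r(v)/r(x)\leq0$ and $y=v+\theta x$. Then $r(y)=0$, and $q(y)=F(y)\leq0$ by \eqref{eq:line}. Hence $y\in N$. As $v'=y+(1-\theta)x$, we obtain the contradiction
\[
0=F(v')=(1-\theta)^2q(x)-(1-\theta)r(x)<0.\qedhere
\]
\end{proof}

Call an index $0<i<n$ a \emph{peak} if $h_{i-1}<h_i\geq h_{i+1}$. At a peak we have $a_i\neq0$.

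\begin{prop}\label{prop:peak}
If $i$ is a peak, then one of the two mutations of $(e_i,e_{i+1})$ lowers $h_i$, or else $a_ie_i+a_{i+1}e_{i+1}\in N$.
\end{prop}
\begin{proof}
Write $e,f,a,b$ for $e_i,e_{i+1},a_i,a_{i+1}$. After sign changes we have $a>0$ and $b\geq0$. Put
\[
\rho=r(e),\qquad \sigma=-r(f),\qquad m=-\LF{e}{f}.
\]
The peak condition says that $\rho>0$ and $b\sigma\geq0$. The two mutated pairs are $(f+me,e)$ and $(f,e+mf)$, and
\[
ae+bf=b(f+me)+(a-mb)e=(b-ma)f+a(e+mf).
\]
Therefore $h_i-h_{i-1}=a\rho$ is replaced by $b(m\rho-\sigma)$ and by $(ma-b)\sigma$, respectively. If neither mutation lowers $h_i$, then
\[
(mb-a)\rho\geq b\sigma\qquad\text{and}\qquad(ma-b)\sigma\geq a\rho.
\]
The first inequality gives $mb\geq a$, so $b>0$ and $m>0$. Hence $\sigma\geq0$, and the second inequality gives $\sigma>0$. Both right hand sides are thus positive. Multiplying the inequalities and cancelling $\rho\sigma$, we get
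\[
0\leq(mb-a)(ma-b)-ab=-m\,(a^2+b^2-mab)=-m\,q(ae+bf).
\]
Since $ae+bf=v_{i+1}-v_{i-1}$, Lemmas~\ref{lem:nonneg} and~\ref{lem:chord} show that $ae+bf\in N$.
\end{proof}

\subsection{Descent}
We prove Theorem~\ref{thm:descent}. Take $u=-\bw$. Then $r=\rk$ and $\rk\bw=q(\bw)=0$. The integral form $q$ is positive definite on $\ker(\rk)/\ZZ\bw$, so \eqref{eq:definite} holds with $N=\RR\bw$. The heights are non-negative by Lemma~\ref{lem:nonneg}.

We have $h_0=h_n=0$, whereas $h_j=a_j^2>0$ for the first $j$ with $a_j\neq0$. Hence the first index $i$ of maximal height is a peak. Suppose that no mutation of $(e_i,e_{i+1})$ lowers $h_i$. By Proposition~\ref{prop:peak}, the vector $a_ie_i+a_{i+1}e_{i+1}$ is then a non-zero multiple of $\bw$, so all other $a_j$ vanish. This proves the second assertion.

The heights are non-negative integers, so after finitely many mutations we reach the situation just described. Write it as $-\bw=ae+bf$, with consecutive members $e,f$. The equations expressing that $\bw$ is radical include
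\[
2a+b\LF{e}{f}=0=2b+a\LF{e}{f}.
\]
They give $a^2=b^2$. As $\bw$ is primitive, we may change signs so that $f=e+\bw$. Then $\rk e=-\LF{\bw}{e}=\LF{e}{e}-\LF{f}{e}=1$. Further mutations move the pair $(e,f)$, unchanged, to the end of the basis. Every other member $x$ then has rank $-\LF{f-e}{x}=0$. \qed

\subsection{Lattices with a tubular family}\label{ssect:tubular}
Let $V$ be a unimodular lattice with a numerical tubular family $(\bw,\Sigma)$. Write the orbits as $s_{ij}=\tau^js_{i0}$, $j\in\ZZ/p_i$. We determine the form on $V$; for computations of this kind compare \cite{Le}.

For $s,s'\in\Sigma$ we have $\LF{s}{s'}=-\LF{s'}{\tau s}$. Together with (b) this gives
\begin{equation}\label{eq:tubes}
\LF{s}{s}=1,\qquad\LF{s}{\tau s}=-1,\qquad\LF{s}{s'}=0\quad\text{for }s'\neq s,\tau s.
\end{equation}
In particular $\rk s=0$, by (a). The $n-2$ vectors $s_{ij}$ with $j\neq0$ have a unitriangular Gram matrix. They therefore form a basis of a unimodular sublattice $R$, on which $q$ is the sum of the positive definite forms of types $\mathbb A_{p_i-1}$.

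Because $R$ is unimodular, $\ker(\rk)$ is the direct sum of $R$ and the group of rank zero vectors $x$ with $\LF{R}{x}=0$. This group is infinite cyclic and contains the primitive vector $\bw$. Hence $\ker(\rk)=R\oplus\ZZ\bw$, and \emph{$\bw$ is a point class}.

By unimodularity of $V$ there is a vector $o$ with $\LF{o}{\bw}=1$ and $\LF{o}{R}=0$. Then $V=\ZZ o\oplus R\oplus\ZZ\bw$ and
\begin{equation}\label{eq:o}
\LF{o}{s_{ij}}=\delta_{j,0},\qquad\LF{s_{ij}}{o}=-\delta_{j+1,0},\qquad\LF{\bw}{o}=-1.
\end{equation}
Thus the form on $V$ is determined by the type and by the integer $g=1-q(o)$, which plays the part of a genus. For $V=\Knull(\XX)$ we can take $o=[\Oo]$, and $g=0$.

\begin{lem}\label{lem:q}
Let $x\in V$ have rank $r$, and put $d_{ij}=\LF{x}{s_{ij}}$. Then $\sum_jd_{ij}=r$ for each $i$, and
\[
q(x)=(1-g)r^2+\frac12\sum_{i=1}^t\Big(\sum_jd_{ij}^2-r^2\Big).
\]
\end{lem}
\begin{proof}
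The first claim follows from (a). Write $x=r\,o+\sum m_{ij}s_{ij}+c\bw$ and $\Delta_{ij}=m_{ij}-m_{i,j-1}$. By \eqref{eq:tubes} and \eqref{eq:o},
\[
d_{ij}=r\delta_{j,0}+\Delta_{ij},\qquad q(x)=(1-g)r^2+r\sum_i\Delta_{i0}+\frac12\sum_{i,j}\Delta_{ij}^2.
\]
The formula follows, since $\sum_jd_{ij}^2-r^2=2r\Delta_{i0}+\sum_j\Delta_{ij}^2$.
\end{proof}

\begin{cor}\label{cor:rankone}
If $V$ has a root of rank one, then $g\geq0$. In $\Knull(\XX)$ each root of rank one is the class of a line bundle.
\end{cor}
\begin{proof}
Let $x$ be a root of rank one. For each $i$ the integers $d_{ij}$ have sum one, so $\sum_jd_{ij}^2\geq1$, with equality only if one of them is $1$ and the others are $0$. Lemma~\ref{lem:q} gives $1\geq1-g$.

In $\Knull(\XX)$ we have $g=0$, so equality holds for every $i$. By Section~\ref{ssect:sheaves} some line bundle $L$ has the same numbers $d_{ij}$ as $x$. The difference $x-[L]$ lies in $R\oplus\ZZ\bw$ and pairs to zero with $R$. Hence it equals $c\bw$ for an integer $c$, and $x=[L(c\vc)]$.
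\end{proof}

\subsection{Lifting}
We prove Theorem~\ref{thm:lifting}. By Section~\ref{ssect:exc} it suffices to lift one basis in each equivalence class. All other bases are then lifted by mutation, and uniqueness and transitivity follow from the corresponding facts for objects.

(i) By Theorem~\ref{thm:descent} and Corollary~\ref{cor:rankone} we may assume that the basis is
\[
f_1,\dots,f_{n-2},\;[L],\;[L(\vc)]
\]
for a line bundle $L$. The $f_i$ form an exceptional basis of the sublattice defined by $\LF{[L]}{x}=0=\LF{[L(\vc)]}{x}$, which is $\Knull(\mathcal W_L)$. By Section~\ref{ssect:dynkin} they lift to an exceptional sequence in $\mathcal W_L$. Neither $L$ nor $L(\vc)$ has morphisms or extensions to an object of $\mathcal W_L$. Appending the exceptional pair $(L,L(\vc))$ therefore gives the required sequence.

(ii) Let $P$ be the indecomposable projective at the distinguished vertex, and take $u=[P]$. Then $r$ is the coordinate at this vertex. By hypothesis \eqref{eq:definite} holds with $N=0$.

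In the given class choose a basis with minimal sum of heights. By Proposition~\ref{prop:peak} it has no peak. If $i$ is the first index with $a_i\neq0$, then $h_{i-1}=0<h_i$, and the absence of peaks forces
\[
0<h_i<h_{i+1}<\dots<h_n=q(u)=1.
\]
Thus $i=n$ and $e_n=\pm[P]$. The remaining vectors form an exceptional basis of $\ker r$, the Grothendieck group of the Dynkin part. Lift them by Section~\ref{ssect:dynkin} and append $P$. \qed

\subsection{Cartan matrices}
We prove Theorem~\ref{thm:cartan}. Let $T=\bigoplus T_i$ be a tilting bundle with Cartan matrix $C$. Then $z_i\mapsto[T_i]$ identifies $V_C$ with $\Knull(\XX)$. The family of Section~\ref{ssect:sheaves} is sincere, because the $T_i$ have positive rank and $\Ext^1(T_i,S)=0$ for each sheaf $S$ of finite length.

Conversely, assume that $C$ satisfies the conditions. We use the notation of Section~\ref{ssect:tubular} for $V=V_C$, and first show that $g=0$. The lattice has an exceptional basis and a point class. By Theorem~\ref{thm:descent} it has a root of rank one, so $g\geq0$ by Corollary~\ref{cor:rankone}. On the other hand, sincerity says that $z_1$ has rank $r>0$ and that its numbers $d_{ij}$ are non-negative. Thus $\sum_jd_{ij}^2\leq r^2$ for all $i$. Lemma~\ref{lem:q} gives $1\leq(1-g)r^2$, so $g\leq0$.

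It follows that $o\mapsto[\Oo]$, $\bw\mapsto\bw$, $s_{ij}\mapsto[S_{ij}]$ defines a rank preserving isometry $V_C\to\Knull(\XX)$. By Theorem~\ref{thm:lifting} it sends $z_i$ to $\pm[T_i]$ for a complete exceptional sequence $T_1,\dots,T_n$. Since $\rk z_i>0$, all signs are positive and the indecomposable sheaves $T_i$ are vector bundles. For $i<j$ we have
\[
\dim\Hom(T_i,T_j)-\dim\Ext^1(T_i,T_j)=c_{ij}\geq0,
\]
so $\Ext^1(T_i,T_j)=0$ by \eqref{eq:pure}. Hence $\bigoplus T_i$ is a tilting bundle with Cartan matrix~$C$. \qed

\subsection{Generic relations}
Let $C$ be admissible. Consider any pair $\alpha,\beta$ of strictly upper triangular matrices with non-negative integer entries such that
\begin{equation}\label{eq:inverse}
C^{-1}=1-\alpha+\beta.
\end{equation}
Let $Q$ be the quiver with $\alpha_{ij}$ arrows from $i$ to $j$. Let $\mathcal R(\alpha,\beta)$ be the affine space of choices of $\beta_{ij}$ linear combinations of paths from $i$ to $j$, for all $i<j$; paths of length one are allowed. For $x\in\mathcal R(\alpha,\beta)$ put $A_x=kQ/(x)$. Our convention is that paths from $i$ to $j$ give morphisms $P_i\to P_j$. Let $Z$ be the set of all $x$ for which $A_x$ has Cartan matrix $C$.

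\begin{lem}\label{lem:flat}
The set $Z$ is open, and over it the spaces $\Hom_{A_x}(P_i,P_j)$ form vector bundles.
\end{lem}
\begin{proof}
The arrows and relations ending in $j$ give an exact sequence of $A_x$-modules
\[
\bigoplus_{l<j}P_l^{\beta_{lj}}\xrightarrow{\ \varphi_j\ }\bigoplus_{l<j}P_l^{\alpha_{lj}}\longrightarrow\rad P_j\longrightarrow0.
\]
Counting dimensions and using \eqref{eq:inverse}, we see that $x\in Z$ if and only if all $\varphi_j$ are injective. We argue by induction on $j$. Over the open set where $\varphi_1,\dots,\varphi_{j-1}$ are injective, $P_1,\dots,P_{j-1}$ form vector bundles, and $\varphi_j$ is a map of vector bundles. It is fibrewise injective on an open subset, and there its cokernel is a vector bundle.
\end{proof}

\begin{lem}\label{lem:open}
The points $x\in Z$ for which $A_x$ is concealed-canonical form an open set.
\end{lem}
\begin{proof}
Let $x_0$ be such a point, with $A_{x_0}$ the endomorphism ring of a tilting bundle on $\XX$. Choose mutations and shifts which transform its indecomposable projectives into the summands $\Oo(\vec x)$, $0\leq\vec x\leq\vc$, of the canonical tilting bundle $T_\can$.

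Perform the same operations over an affine neighbourhood $U$ of $x_0$ in $Z$. This is possible because, by Lemma~\ref{lem:flat}, the $\RHom$ between perfect complexes over the family of algebras is a perfect complex on $U$. Its formation, and hence that of the cones defining mutations, commutes with restriction to fibres. We obtain complexes $E_1,\dots,E_n$ which restrict to a generating exceptional sequence of $\Der(A_x)$ for each $x\in U$.

At $x_0$ each $\RHom(E_i,E_j)$ is concentrated in degree zero. After shrinking $U$ it is therefore a vector bundle. Then $\bigoplus E_i$ restricts to a tilting complex at every $x\in U$. Its endomorphism ring $B_x$ has the Cartan matrix of the canonical algebra $B_{x_0}$.

Extend the arrows of $B_{x_0}$ to sections over $U$. The following two conditions are open and hold at $x_0$: these sections, with the idempotents, generate $B_x$; and their products along the arms are pairwise linearly independent in the two-dimensional space of morphisms from source to sink. Where both hold, $B_x$ is a canonical algebra of the same weight type. So, for $x$ near $x_0$, we have $\Der(A_x)\simeq\Der(\coh\XX_x)$ for a weighted projective line $\XX_x$, with the $E_i$ corresponding to the summands of its canonical tilting bundle.

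The expression of $[P_i]$ in terms of the $[E_j]$ does not depend on $x$. Hence $P_i$ has positive rank, and $P_i=T_i[m_i]$ with $T_i$ a vector bundle and $m_i$ even. If $\Hom(P_i,P_j)\neq0$, then $m_j-m_i\in\{0,1\}$, so $m_i=m_j$. Since $A_x$ is connected, all $m_i$ agree. Thus $A_x$ is the endomorphism ring of the tilting bundle $\bigoplus T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $A$ be basic, of global dimension at most two, with Cartan matrix $C$. Its numbers of arrows $\alpha_{ij}$ and of minimal relations $\beta_{ij}$ are the dimensions of $\Ext^1$ and $\Ext^2$ between the corresponding simple modules, and they satisfy \eqref{eq:inverse}; see \cite{Bo}. Hence $A$ occurs in the subset $Z$ of $\mathcal R(\alpha,\beta)$.

This applies to every concealed-canonical algebra with Cartan matrix $C$, and by Theorem~\ref{thm:cartan} there is at least one. Its simple modules form an exceptional sequence in $\Der(\coh\XX)$. By \eqref{eq:pure} we get $\alpha_{ij}\beta_{ij}=0$, so that $Q=Q_C$ and $\mathcal R(\alpha,\beta)=\mathcal R_C$. Assertion (i) now follows from Lemmas~\ref{lem:flat} and~\ref{lem:open}.

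For (ii), note that we may add an arrow, together with the relation that this arrow is zero, without changing the algebra. This raises $\alpha_{ij}$ and $\beta_{ij}$ by one. Since $\alpha-\beta$ is determined by $C$, the set $Z\subseteq\mathcal R(\alpha,\beta)$ containing $A$ also contains a concealed-canonical algebra. Now $Z$ is irreducible, the family over it is flat, and Lemma~\ref{lem:open} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HH}]
For $t$ weights the trace of $\tau$ on $\Knull(\XX)$ is $2-t$. Hence the Cartan matrix determines the number of weights. A concealed-canonical algebra has global dimension at most two, and for $t\geq3$ its first Hochschild cohomology vanishes \cite{Ha2}.

Conversely, assume the two conditions. As $A$ is connected and has no oriented cycles, $\HH^0(A)=k$. Also $\HH^i(A)=0$ for $i>2$. Happel's formula $\sum(-1)^i\dim\HH^i(A)=-\operatorname{tr}\tau$ from \cite{Ha1} now reads $1+\dim\HH^2(A)=1$. Thus $\HH^2(A)=0$, which implies that the isomorphism class of $A$ is open in the variety of algebras of its dimension \cite{Ga}. In the family of Theorem~\ref{thm:generic}(ii), the members isomorphic to $A$ therefore form a non-empty open set. This set meets the dense set of concealed-canonical members.
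\end{proof}

\subsection{A complement: the height of a tilting bundle}
Let $T_1,\dots,T_n$ be the summands of a tilting bundle $T$, in exceptional order, and let $S_1,\dots,S_n$ be the corresponding simple $\End(T)$-modules. H\"ubner's formula \cite[Lemma~4.1]{BKL} states that $-\bw=\sum\rk(S_i)[T_i]$. The heights of $T$ are therefore
\[
h_i=\sum_{j\leq i}\rk(S_j)\rk(T_j).
\]
This relates the descent to the extremal properties of canonical algebras.

\begin{prop}
We have $h_i\geq1$ for $0<i<n$. Equality holds for all these $i$ if and only if $T$ is a line bundle twist of $T_\can$.
\end{prop}
\begin{proof}
If $h_i=0$, then $v_i\in\ZZ\bw$ by \eqref{eq:quadric}. For $0<i<n$ this is impossible, since $a_1=\rk T_1$ and $a_n=-\rk T_n$ are both non-zero. If all these heights are one, then $S_2,\dots,S_{n-1}$ have rank zero. By \cite[Theorem~2.4]{BKL}, the twists of $T_\can$ are the only tilting bundles with $n-2$ simple modules of rank zero. The converse follows from $-\bw=[L]-[L(\vc)]$.
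\end{proof}

\section{Four examples}\label{sect:examples}

\begin{exa}
Let $t\geq3$ and index the rows of $C$ by $1,2,3_1,\dots,3_t$. Above the diagonal put $c_{12}=t-2$ and $c_{1,3_i}=c_{2,3_i}=1$, all other entries being zero. The vector $\bw=\sum_iz_{3_i}-z_1-z_2$ is fixed by $\tau$, and the roots $s_i=z_{3_i}-z_1$ satisfy $\tau s_i=\bw-s_i$ and $\LF{s_i}{s_j}=\delta_{ij}$. With $\varepsilon_i$ the $i$th unit vector of length $t$, we have
\[
\udim\bw=(1,t-1;1,\dots,1),\qquad\udim s_i=(0,1;\varepsilon_i).
\]
So $C$ is admissible of type $(2,\dots,2)$.

The quiver $Q_C$ has $t-2$ arrows $1\to2$ and one arrow $2\to3_i$ for each $i$, and there are $t-3$ relations from $1$ to each $3_i$. By Theorem~\ref{thm:generic}, a general configuration of $t$ hyperplanes in $k^{t-2}$ thus defines a concealed-canonical algebra. For $t=5$ this quiver appears among the wild examples of \cite{BKL}, where it is obtained by a H\"ubner reflection.
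\end{exa}

\begin{exa}
The condition $\udim s\geq0$ cannot be dropped from Theorem~\ref{thm:cartan}. Let
\[
C=\begin{pmatrix}1&3&2\\0&1&3\\0&0&1\end{pmatrix}.
\]
The vector $\bw=z_3-z_1$ and the orbit $\{s,\bw-s\}$ of $s=z_1-z_2+2z_3$ form a numerical tubular family of type $(2)$. Here $\udim\bw=(1,3,1)$, but $\udim(\bw-s)=(-1,-2,-1)$. A concealed-canonical algebra with three simple modules has weight type $(2)$, hence a positive semidefinite form. Since $q(z_1-z_2)=-1$, there is none with Cartan matrix $C$. Lemma~\ref{lem:q}, applied to $z_1$, shows that this lattice has $g=2$.
\end{exa}

\begin{exa}\label{ex:nonroot}
Let $\XX$ have seven weights, all equal to $2$. Choose a class $x$ of rank two with $(d_{10},d_{11})=(3,-1)$ and $(d_{i0},d_{i1})=(1,1)$ for $i\geq2$. By Lemma~\ref{lem:q} it is a root. Because $d_{11}<0$, neither $x$ nor $-x$ is the class of an indecomposable sheaf. By \cite{CB2}, $x$ is thus not a real root, and it lies outside the root system used in \cite{BWY2}.

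Like every root, $x$ splits off: $\Knull(\XX)=x^\perp\oplus\ZZ x$, where $x^\perp=\ker\LF{x}{-}$ is unimodular. Theorem~\ref{thm:lifting} says that $x^\perp$ has no exceptional basis.
\end{exa}

\begin{exa}\label{ex:quiver}
In Theorem~\ref{thm:lifting}(ii) one cannot replace Dynkin by extended Dynkin quivers. Join a new vertex by one arrow to each of two Kronecker quivers, with null roots $\delta_1$ and $\delta_2$. Then $y=\delta_1-\delta_2$ is a radical vector. Hence $x\mapsto x+m\LF{x}{y}y$ is an isometry for every integer $m$. Apply it to the exceptional basis of indecomposable projectives. Some projective class $e$ has $\LF{e}{y}=1$, and for large $m$ its image $e+my$ has coordinates of both signs. The resulting exceptional basis does not lift.
\end{exa}

\end{document}
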